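\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\one}{\mathbf 1}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\tM}{\widetilde M}
\newcommand{\upi}{\underline\pi}
\newcommand{\KMW}{K^{MW}}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\fib}{fib}
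\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator*{\colim}{colim}

\title{Unstable motivic stems of almost all fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bachmann, Burklund and Xu express the completed motivic stable stems of almost every field through its Milnor--Witt $K$-theory.
We prove that such formulas already hold for the unstable homotopy groups of every simply connected motivic sphere, with no completion at $\eta$.
In particular, the $\ell$-adic unstable stems are the same for all algebraically closed fields of characteristic $\ne\ell$.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Invitation: the unstable motivic stems}
Fix a prime $\ell$. A field $k$ of characteristic $\ne\ell$ is called \emph{Tate-orientable} if it contains $\mu_{\ell^\infty}$.
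For such fields Bachmann, Burklund and Xu \cite[Theorems 1.1 and 8.3]{BBX} prove that
\begin{equation}\label{eq:BBX}
\pi_{**}(\one^\wedge_{\ell,\eta})(k)\cong \KMW_*(k)\,\hat\otimes\,\pi_{**}(\one^\wedge_{\ell,\eta})(\CC).
\end{equation}
If $k$ only contains $\mu_\ell$ (and $\mu_4$ when $\ell=2$), they obtain a variant modulo powers of $\ell$ and $\eta$ \cite[Theorem 8.10]{BBX}.
Bachmann and Hopkins have since treated fields of characteristic $\ell$ \cite{BH}.
All these results concern the stable range. We show that, away from the characteristic, this restriction is unnecessary.

For a pointed motivic space $X$, let $X_{-j}(k)$ be the space of pointed maps $\Gm^{\wedge j}\to X$ over $k$. We write
\[ \pi_i(X)_{-j}(k),\qquad \pi_i(X;\Z/\ell^v)_{-j}(k),\qquad \hat\pi_i(X)_{-j}(k) \]
for its homotopy groups, its homotopy groups with coefficients, and the homotopy groups of its $\ell$-completion.
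The sphere $S^{a,b}=S^{a-b}\wedge\Gm^{\wedge b}$ is simply connected when $a-b\ge2$.

\begin{thm}[see Theorem \ref{thm:A}]\label{thm:introA}
Let $k$ be Tate-orientable and let $X$ be a simply connected motivic sphere. There are isomorphisms of graded groups
\begin{align*}
\hat\pi_i(X)_{-*}(k)&\cong\big(\KMW_*(k)\otimes\hat\pi_i(X)_{-*}(\CC)\big)^\wedge_\ell &&(i\ge2),\\
\pi_i(X;\Z/\ell^v)_{-*}(k)&\cong \KMW_*(k)\otimes\pi_i(X;\Z/\ell^v)_{-*}(\CC) &&(i\ge4).
\end{align*}
\end{thm}

\begin{rmk}\label{rmk:tensor}
The groups over $\CC$ form a family $(\Pi_j)_{j\ge0}$ with operators $\eta:\Pi_j\to\Pi_{j+1}$ for $j\ge1$. The tensor product is defined by
\[ (\KMW_*(k)\otimes\Pi)_j=\Pi_j\ \oplus\ \Big(\bigoplus_{n\ge1}\KMW_n(k)\otimes\Pi_{j+n}\Big)\Big/\big(\alpha\eta\otimes x-\alpha\otimes\eta x:\ \deg\alpha\ge2\big). \]
For odd $\ell$ this is just $\bigoplus_{n\ge0}K^M_n(k)\otimes\Pi_{j+n}$.
For $X=S^{2n,n}$ and $n$ large, the motivic Freudenthal theorem turns the first isomorphism into the stable formula for $\one^\wedge_\ell$.
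If $\ell$ is odd or $\mathrm{cd}_2(k)<\infty$, completing at $\eta$ has no effect, and we recover the groups in \eqref{eq:BBX}.
\end{rmk}

For a general field, let $\Gamma=\Gal(k(\mu_{\ell^\infty})/k)\subset\Z_\ell^\times$. When $\Gamma\ne1$, a finite field takes over the role of $\CC$.

\begin{thm}[see Theorem \ref{thm:B}]\label{thm:introB}
Let $k$ be a field of characteristic $\ne\ell$ such that $\Gamma$ is nontrivial and torsion-free.
There is a finite field $\kappa$, depending only on $\Gamma$, such that for every simply connected motivic sphere $X$, $i\ge4$ and $j\ge2$ we have
\[ \pi_i(X;\Z/\ell^v)_{-j}(k)\cong\big(\KMW_*(k_\bullet)\otimes\pi_i(X;\Z/\ell^v)_{-*}(\kappa_\bullet)\big)_j. \]
Here $k_\bullet$ and $\kappa_\bullet$ are the cyclotomic towers, and the tensor product takes restrictions and transfers into account.
\end{thm}

For odd $\ell$ the hypothesis of torsion-freeness says that $\mu_\ell\subset k$, and the remaining fields are reached, up to $\eta$-completion, by taking Galois invariants (Remark \ref{rmk:odd}).
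For $\ell=2$ it says that $-1\notin\Gamma$. This is weaker than $\mu_4\subset k$ and holds for all fields of odd characteristic.
It is also sharp: whenever $-1\in\Gamma$, no formula of this shape exists (Proposition \ref{prop:sharp}).

Some cases remain untreated. Theorem \ref{thm:introA} extends to $\PP^1$ and $\A^2\setminus0$ (Corollary \ref{cor:SL2}), but we do not handle the spheres $S^{b+1,b}$ with $b\ge3$, nor the weights $j\le1$ in Theorem \ref{thm:introB}.
We offer no substitute formula when $\ell=2$ and $-1\in\Gamma$. Finally, the groups over $\CC$ and $\kappa$ are inputs to our formulas, and we do not compute them.

\subsection{Sketch proof of a special case}
Suppose that $k\supset\CC$ has finite cohomological dimension, and choose symbols $\beta$ which form a basis of $K^M_*(k)/\ell$.
A symbol of length $|\beta|$ is a $k$-point of $\Gm^{\wedge|\beta|}$. For every pointed motivic space $Y$ over $\CC$, evaluation at these points gives a map
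\[ \bigoplus_\beta\pi_i(Y)_{-j-|\beta|}(\CC)\to\pi_i(Y)_{-j}(k). \]
By the norm residue theorem, it is bijective if $Y$ is a mod $\ell$ motivic Eilenberg--Mac Lane space.
By the five lemma, it is then bijective for each finite tower of principal fibrations with such fibers.
It remains to approximate spheres by such towers. This is possible because Eilenberg--Mac Lane spaces have Tate motives.

\subsection{Frobenius in place of Galois approximation}
If $k$ contains no algebraically closed field, there is no evident way to move homotopy classes from $\CC$ to $k$.
Stably this is the main difficulty in \cite{BBX}, where it is overcome by describing the Adams--Novikov resolution in terms of Galois groups.
We use a different argument, which involves no cobordism.

The $q$-th power map of $\Gm$ gives a self-map of $S^{a,b}$ which is defined over $\Z$ and reduces to Frobenius modulo $q$.
So a Frobenius element of $\Gal(\bar\Q/\Q)$ acts on our mapping spaces by an operator defined over $\Q$, and is therefore central.
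By the theorems of Chebotarev and Kronecker--Weber, the action factors through the cyclotomic character.
This use of Frobenius goes back to the work of Quillen \cite{Qui} and Sullivan \cite{Sul} on the Adams conjecture.

Two further ingredients are needed. First, to reduce modulo $q$ we must resolve spheres over $\Z[1/\ell]$. The stable model for this is the work of Wilson and {\O}stv{\ae}r \cite{WO}.
Second, motivic spaces do not satisfy Galois descent, even in cohomological dimension one. There the failure is confined to weight zero, so we trivialize the action relative to a weight zero quotient.

\subsection{Reverse-linear overview}
The two tensor product formulas are proved in \S\ref{sec:stems}.
They rest on the descent to cyclotomic fields carried out in \S\ref{sec:descent}.
That argument is applied to a resolution of the sphere over $\Z[1/\ell]$, which we build in \S\ref{sec:tower}.
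To build it, we show in \S\ref{sec:EM} that motives of Eilenberg--Mac Lane spaces are Tate over $\Z[1/\ell]$ in each range of weights.

\subsection{Notation and conventions}
We put $S=\Spec\Z[1/\ell]$. All fields have characteristic $\ne\ell$, and $q$ denotes a prime $\ne\ell$.
A field is \emph{small} if it is not formally real and has finite $\ell$-cohomological dimension.
A \emph{place} is a valuation ring $V$ of $\bar\Q$ with residue field $\bar\F_q$.
A \emph{base} is a $\Z[1/\ell]$-algebra which is a finite product of fields, Dedekind domains and places.

We write $H\F_\ell$ for Spitzweck's spectrum \cite{Spi}, $\DM(-)$ for its modules, and $\Lambda(n)[m]=\Sigma^{m,n}H\F_\ell$.
On smooth schemes over a base, $\Lambda(n)$ is the Nisnevich-local truncation $\tau^{\le n}$ of \'etale cohomology with coefficients in $\mu_\ell^{\otimes n}$.
Motives $M(Y)$, reduced motives $\tM(Y)$ and cohomology $H^{**}$ have $\F_\ell$-coefficients.
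The effective covers are $f_w$, and $f^w$ is the cofiber of $f_{w+1}\to\mathrm{id}$. Over a perfect field both preserve connectivity \cite[Proposition 4]{Bac}.
Homotopy sheaves are written $\upi_i$. We use Morel's foundational results \cite{Mor} freely.
For an abelian group $A$ we put $A^\wedge_\ell=\mathrm{Ext}(\Z/\ell^\infty,A)$.

\section{Preliminaries}

\subsection{Effective spaces}
Here we work over a prime field. Let $L^{n,n}$ denote nullification at $S^{n,n}$. A connected pointed motivic space $F$ is \emph{$n$-effective} if $L^{n,n}F\simeq*$.

\begin{thm}[Asok--Bachmann--Hopkins]\label{thm:ABH}\leavevmode
\begin{enumerate}
\item The $L^{n,n}$-equivalences are stable under colimits and finite products, and they include the maps of connected spaces with $n$-effective fiber. Effectivity is additive under smash products.
\item The functors $\Sigma^\infty$, $\Omega^\infty$ (on $1$-connective spectra) and localization at $\ell$ (on simply connected spaces) preserve $n$-effectivity.
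\item Let $F$ be $2$-effective and $(c-1)$-connected, with $c\ge2$. After localization at $\ell$, the map $\upi_iF\to\upi_i\Omega^\infty\Sigma^\infty F$ is bijective for $i=c$ and surjective for $i=c+1$.
\end{enumerate}
\end{thm}
For (1) and (2) see \cite[\S\S3--4]{ABH}. Part (3) follows from the Freudenthal theorem \cite[Theorem 1, Remark 2 and \S6]{ABH}, whose hypothesis is that $L^{c+2,2}F\simeq*$.
This holds because $\Omega^{2,2}L^{c+2,2}F$ is both $(c-1)$-connected and $(c-1)$-truncated, so that $L^{c+2,2}F$ is $S^{2,2}$-null.

\begin{lem}\label{lem:weight-one}
For $a\ge3$, the fiber of $S^{a,1}\to B^{a-1}\Gm$ is simply connected and $2$-effective.
\end{lem}
\begin{proof}
It is simply connected because $\KMW_1\to\Gm$ is onto.
For $G=B^u\Gm$ with $u\ge0$, the fiber of $\Sigma G\to BG$ is the join $G*G$, which is $2$-effective.
By induction, $A=\Sigma^{a-2}\Gm\to G=B^{a-2}\Gm$ is an $L^{2,2}$-equivalence.
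The fiber of $\Sigma A\to BG$ is the pushout of the projection and the action $G\leftarrow A\times G\to G$, so it is $L^{2,2}$-equivalent to $G*G$.
\end{proof}

\subsection{Slice convergence}
\begin{lem}\label{lem:vanishing}
Let $k$ be small and fix $i,j$. There is an $N$ such that $\pi_i(E/\ell)_{-j}(k')=0$ for every connective $N$-effective motivic spectrum $E$ over $k$ and every finite separable extension $k'/k$.
\end{lem}
\begin{proof}
Replacing $E$ by $E\wedge\Spec(k')_+$, we may take $k'=k$.
Since $\rho$ is nilpotent over $k$, the map $E/\ell\to\lim_wf^w(E/\ell)$ is an isomorphism on $\pi_{**}$ for every connective $E$ \cite[Corollary 5.13]{BEO}.
Let $E_n$ be connective and $n$-effective for each $n\ge0$. Then $f^w\bigoplus_nE_n\simeq\prod_nf^wE_n$, since almost all terms vanish.
Hence $\bigoplus_n\pi_i(E_n/\ell)_{-j}(k)\to\prod_n\pi_i(E_n/\ell)_{-j}(k)$ is bijective, and almost all of these groups are zero. This holds for every choice of the $E_n$, which proves the lemma.
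\end{proof}

\subsection{Bar constructions}
If a group $G$ acts on a Nisnevich sheaf of spaces $E$, the skeleta of the bar construction filter $M(E\hq G)$ with graded pieces
\begin{equation}\label{eq:bar}
M(E)\otimes\tM(G)^{\otimes p}[p],\qquad p\ge0.
\end{equation}
If $F\to X\to Y$ is a fiber sequence with $Y$ connected, then $X=F\hq\Omega Y$ and $Y=*\hq\Omega Y$. So $\tM(Y/X)$ is naturally filtered with graded pieces
\begin{equation}\label{eq:cofiber}
\tM(F)[1]\otimes\tM(\Omega Y)^{\otimes p}[p],\qquad p\ge0.
\end{equation}

\subsection{Postnikov systems}
Put $K(n,m)=\Omega^\infty\Lambda(n)[m]$. For $m\ge n\ge0$ this is $B^{m-n}K(n,n)$.

\begin{dfn}
A \emph{Postnikov system} over a base is a pointed motivic space obtained from $*$ by finitely many steps $Y\mapsto\fib(Y\to K(n,m+1))$ with $m>n\ge0$.
It is \emph{positive} if $n\ge1$ in every step.
\end{dfn}

\begin{lem}\label{lem:postnikov}
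Let $Y$ be a Postnikov system.
\begin{enumerate}
\item Pullback along a map of bases preserves the spaces $K(n,m)$, $m\ge n$, and the fiber sequences defining $Y$.
\item If a map of bases $A\to A'$ is an isomorphism on $H^{**}$, then $Y(A)\simeq Y(A')$. This applies to $\bar\F_q\leftarrow V\to\bar\Q\to\CC$.
\item If $T$ is a split torus, then $\underline\Map(T,Y)$ is a Postnikov system, compatibly with base change. Precomposition with the $q$-th power map $[q]$ of $T$ is an equivalence on it.
\item If $Y$ is positive and $\mathrm{cd}_\ell(k)\le1$, then $Y$ restricts to a sheaf on the small \'etale site of $k$.
\end{enumerate}
\end{lem}
\begin{proof}
The functor $A\mapsto\Omega^\infty R\Gamma_{\mathrm{\acute et}}(A,\mu_\ell^{\otimes n})[n]$ preserves filtered colimits and inverts henselian surjections \cite{Gab}.
It is therefore left Kan extended from smooth algebras \cite[Proposition A.0.1]{EHKSY}, so $K(n,n)$ is stable under pullback of Nisnevich sheaves.
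Pullback preserves finite products and colimits, hence classifying spaces and quotients by group actions. This gives (1).
The other claims reduce to $Y=K(n,m)$, where they follow from the description of $\Lambda(n)$ and from $\Omega^{1,1}K(n,m)=K(n-1,m-1)$.
\end{proof}

\section{Eilenberg--Mac Lane spaces over \texorpdfstring{$\Z[1/\ell]$}{Z[1/l]}}\label{sec:EM}

Over a field, the motive of $K(\Z(n),2n)$ is a sum of Tate motives \cite{Voe,HKO}. We need to know that these motives fit together as the characteristic varies.
Specialization is injective on their cohomology for \'etale reasons, so it will be enough to count dimensions.

\subsubsection*{Organization}
In \S\ref{subsec:tame} we formulate the property to be proved and give a criterion for it. The count is done in \S\ref{subsec:sym}, and \S\ref{subsec:EM-main} combines the two.

\subsection{Tame motives}\label{subsec:tame}
Let $\mathcal T_w\subset\DM(S)$ be the stable subcategory generated by $\Lambda(0),\dots,\Lambda(w)$.
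We have $H^{*,0}(S)=\F_\ell$ and $H^{*,n}(S)=0$ for $n<0$. So objects of $\mathcal T_w$ have a functorial weight filtration with graded pieces $P_n\otimes\Lambda(n)$, where $P_n$ is a perfect complex over $\F_\ell$.

\begin{dfn}
An object of $\DM(S)$ is \emph{pointwise $w$-effective} if its restriction to every residue field of $S$ is $w$-effective.
An object $M$ is \emph{Tate up to weight $w$} if there is a map $M\to Q$ with $Q\in\mathcal T_w$ whose fiber is pointwise $(w+1)$-effective.
It is \emph{tame} if this holds for all $w$. A space is tame if its motive is. We use the same terms over a field.
\end{dfn}

\begin{lem}\label{lem:generic}\leavevmode
\begin{enumerate}
\item If $N\in\DM(S)$ is pointwise $w$-effective, then $H^{*,n}(N)\cong H^{*,n}(N_\Q)$ for $n\le w$. In particular these groups vanish for $n<w$.
\item If $V$ is a place and $N\in\DM(V)$, then $H^{**}(N)\cong H^{**}(N_{\bar\Q})$.
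\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $g$ and $i_q$ be the inclusions of the generic and the closed points. By purity \cite{Spi}, the cofiber of $\Lambda(n)\to g_*\Lambda(n)$ is $E=\bigoplus_qi_{q*}\Lambda(n-1)[-1]$. We must show that $[N,E]_*=0$.
Let $E'$ be the corresponding product. Then $[N',E']_*=0$ for every pointwise $w$-effective $N'$.
Each $i_q^!$ kills $E'/E$, so $E'/E\simeq g_*g^*E'$. Since smooth $\Q$-schemes spread out, $g^*E'$ is right orthogonal to the $w$-effective motives over $\Q$. Thus $[N,E'/E]_*=0$ as well.

(2) We may assume that $N$ is a twist of the motive of a smooth scheme. Write $V$ as a union of discrete valuation rings.
Over each of them, the cofiber of $\Lambda\to g_*\Lambda$ is the free $i_*\Lambda$-module on the class of a uniformizer. That class becomes zero in an extension of ramification index divisible by $\ell$, so the error terms vanish in the colimit.
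\end{proof}

By (1), a map $M\to Q$ as in the definition is initial among maps to objects of $\mathcal T_w$. We write $Q=f^wM$.
It is functorial and commutes with restriction to fields. It also follows that being Tate up to weight $w$ is stable under fibers and cofibers.

\begin{lem}\label{lem:criterion}
Let $M\in\DM(S)$ be tame over every residue field, and suppose that $H^{**}(M_V)\to H^{**}(M_{\bar\F_q})$ is bijective for every place. Then $M$ is tame.
\end{lem}
\begin{proof}
The hypotheses hold for objects of $\mathcal T_w$ and pass to fibers. By induction it suffices to show that if $M$ is pointwise $w$-effective, then it is Tate up to weight $w$.
Over each residue field, the slice $s_wM$ is then a finite sum of shifts of $\Lambda(w)$. It is dual to $H^{*,w}$, which is therefore unchanged by field extensions.
By Lemma \ref{lem:generic} and the hypothesis, $H^{*,w}(M)$ restricts isomorphically to $\Q$, $\bar\Q$, $V$ and $\bar\F_q$, hence also to $\F_q$. A basis of $H^{*,w}(M)$ provides the required map.
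\end{proof}

\begin{lem}\label{lem:tame-bar}
Let $G$ be a group with $\tM(G)$ pointwise $1$-effective. Then $G$ is tame if and only if $BG$ is. In that case a $G$-space $E$ is tame if and only if $E\hq G$ is.
\end{lem}
\begin{proof}
In \eqref{eq:bar} the pieces with $p>w$ are pointwise $(w+1)$-effective.
If $\tM(G)$ is Tate up to weight $w-1$, then $\tM(G)^{\otimes p}$ is Tate up to weight $w$ for $p\ge2$.
If $G$ is tame and $M(E)$ is Tate up to weight $w-1$, then all pieces with $p\ge1$ are Tate up to weight $w$. Both claims follow by induction on $w$.
\end{proof}

\subsection{Symmetric powers}\label{subsec:sym}
We use the following results of Voevodsky \cite[Theorem 2.76 and \S3.2]{Voe}, which are transferred to smooth schemes in positive characteristic in \cite[Theorem 3.2 and its proof]{HKO}.
Over a perfect field there are symmetric power functors $S^d$ on motives such that, for $n\ge1$,
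\begin{align}
M(K(\Z(n),2n))&\simeq\bigoplus_{d\ge0}S^d(\Lambda(n)[2n]),\label{eq:dold-thom}\\
M(\Sym^d\PP^n)&\simeq\bigoplus_{d_1+\dots+d_n\le d}\ \bigotimes_{u=1}^nS^{d_u}(\Lambda(u)[2u]).\label{eq:symP}
\end{align}
Each $S^d(\Lambda(n)[2n])$ is a finite sum of objects $\Lambda(w)[e]$, and its smallest weight tends to infinity with $d$.
For singular schemes, the resulting cohomology is the one represented by $H\F_\ell$ \cite{CD}.

\begin{prop}\label{prop:count}
The multiplicity of $\Lambda(w)[e]$ in $M(K(\Z(n),2n))$ does not depend on the characteristic.
\end{prop}
\begin{proof}
By \eqref{eq:dold-thom}, \eqref{eq:symP} and induction on $n$, it suffices to show that $\dim H^{e,w}(W)$ is the same over $\bar\Q$ and $\bar\F_q$, where $W=\Sym^d\PP^n$.
Let $W'$ be the quotient of $(\PP^n)^d$ by an $\ell$-Sylow subgroup of $\Sigma_d$. It is obtained from $\PP^n$ by forming products and cyclic powers $C(U)=U^\ell/C_\ell$.
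We analyze it by stratification, as Totaro does for cyclic products \cite{Tot}.

Let $\mathcal L$ be the smallest class of quasi-projective $\Z[1/\ell,\mu_\ell]$-schemes which contains the affine spaces and has the two-out-of-three property for a scheme $U$, a closed subscheme $U'$ and its complement $U''$.
This class contains $\PP^n$ and the split tori, and is closed under products.
We claim that it is closed under $C$. After diagonalizing the action, $C(\A^u)$ is stratified by quotients of coordinate tori, which are split tori.
In general $C(U)$ is stratified by $C(U')$, $C(U'')$ and products of copies of $U'$ and $U''$. The claim follows by induction on the construction of $\mathcal L$.

Thus $W'\in\mathcal L$. By localization, the pushforward of $H\F_\ell$ from the proper scheme $W'$ is a finite extension of Tate objects, and likewise in \'etale cohomology.
By proper base change, the motivic and the \'etale cohomology of $W'$ are each the same over $\bar\Q$, $V$ and $\bar\F_q$.
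The same holds for the \'etale cohomology of $W$, which is a natural summand of that of $W'$ by averaging.

Over $\bar\Q$ or $\bar\F_q$, the map $W'\to W$ is finite of degree prime to $\ell$ with normal target, so $M(W)$ is a retract of $M(W')$.
Hence an \'etale class on $W$ comes from $H^{e,w}(W)$ if and only if its pullback comes from $H^{e,w}(W')$.
Also, $H^{e,w}(W)$ injects into \'etale cohomology because $M(W)$ is a sum of Tate motives. This describes $H^{e,w}(W)$ in terms which are the same for both fields.
\end{proof}

\subsection{Main result}\label{subsec:EM-main}
\begin{thm}\label{thm:tame}
Every positive Postnikov system over $S$ is tame, and its reduced motive is pointwise $1$-effective.
\end{thm}
\begin{proof}
For $m>n\ge1$ let $K_\Z(n,m)=\Omega^\infty\Sigma^{m,n}H\Z$ over $S$.
The complex $\Z(n)$ has no cohomology sheaves above degree $n$ \cite[Corollary 4.4]{Gei}. So $K_\Z(n,m)$ is connected, its classifying space is $K_\Z(n,m+1)$, and its quotient by multiplication by $\ell$ is $K(n,m)$.
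Its pullback to a field maps to the corresponding space over that field. This map of connected sheaves of $\Z$-modules is an equivalence modulo $\ell$ by Lemma \ref{lem:postnikov}(1).
It is thus a mod $\ell$ homology equivalence on stalks, and so an equivalence on motives.
In particular $\tM(K_\Z(n,m))$ is pointwise $1$-effective, by Theorem \ref{thm:ABH}(2). The same theorem gives the effectivity of positive Postnikov systems.

By Lemma \ref{lem:tame-bar} it now suffices to show that $K=K_\Z(n,2n)$ is tame. It is tame over the residue fields by \eqref{eq:dold-thom}. Consider
\[ H^{e,w}(K_{\bar\Q})\cong H^{e,w}(K_V)\to H^{e,w}(K_{\bar\F_q}). \]
For $w\ge e$ these are \'etale cohomology groups. \'Etale locally, $K$ receives a mod $\ell$ homology equivalence from $B^{2n-1}\mu_{\ell^\infty}^{\otimes n}$, and the latter is constant over the strictly henselian ring $V$. So the map is bijective for $w\ge e$.
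As $H^{**}(K_{\bar\Q})$ is free over $\F_\ell[\tau]$, the map is injective in all bidegrees. By Proposition \ref{prop:count} it is bijective. Lemma \ref{lem:criterion} finishes the proof.
\end{proof}

\section{Resolving spheres}\label{sec:tower}

We now approximate a sphere over $S$ by Postnikov systems, by repeatedly killing the cohomology of the cofiber.
This is a version of the Bousfield--Kan tower \cite{BK}. Over perfect fields, the convergence of such resolutions has been studied by Bachmann, Engelmann and Mattis \cite{BEM}.
We need convergence as pro-objects, uniformly in the field, and we need spheres of weight one, so we give a direct proof.

\subsubsection*{Organization}
The tower is constructed in \S\ref{subsec:construction}. Its convergence is proved in \S\ref{subsec:convergence}, using a vanishing result from \S\ref{subsec:acyclic}.

\subsubsection*{Standing assumptions}
From now on $X=S^{a,b}$ with $a-b\ge2$ and $b\ge1$. (For $b=0$ the sphere is a constant sheaf and our theorems are trivial.)

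\subsection{The tower}\label{subsec:construction}
A tower $\{F_r\}$ of pointed motivic spaces over a prime field is \emph{acyclic} if $\{\upi_if^w\tM(F_r)\}_r$ is pro-zero for all $i$ and $w$.
This implies $\colim_r\widetilde H^{**}(F_r)=0$.

\begin{prop}\label{prop:tower}
There is a tower $\dots\to Y_1\to Y_0=*$ under $X$, defined over $S$, with the following properties.
\begin{enumerate}
\item Each $Y_{t+1}\to Y_t$ is a principal fibration. Its fiber, which we call a \emph{layer}, is a finite power of some $K(n,m)$ with $n\ge1$ and $m\ge n+2$.
\item Over each prime field, $\{Y_t/X\}$ is acyclic.
\item For each $q$ the tower has an endomorphism $\psi_q$, linear on the layers, whose restriction to $\F_q$ is homotopic to the Frobenius endomorphism of the tower.
\end{enumerate}
\end{prop}
\begin{proof}
Starting from $U_0=*$, define spaces under $X$ by
\begin{equation}\label{eq:step}
Q_r=f^r\tM(U_r/X),\qquad U_{r+1}=\fib(U_r\to U_r/X\to\Omega^\infty Q_r).
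\end{equation}
We show by induction that $U_r$ is a positive Postnikov system and that $\tM(U_r/X)$ is $3$-connective over each prime field. This is clear for $r=0$.
Given it for $r$, the motive $Q_r$ exists by Theorem \ref{thm:tame}. It is built from objects $\Lambda(n)[m]$ with $n\ge1$ and $m\ge n+3$.
Refine its weight filtration by the Postnikov filtrations of the complexes $P_n$. This factors $U_{r+1}\to U_r$ functorially into fibrations as in (1). The spaces so obtained are the $Y_t$.

To check the connectivity of $\tM(U_{r+1}/X)$, work over a prime field and put $G=\Omega^{\infty+1}Q_r$.
Motivic cohomology of a field vanishes in degrees above the weight, so the cells of $Q_r$ can be attached in order of increasing $m-n$.
Hence $\upi_2G=\upi_3Q_r$ is the cokernel of a map between finite sums of sheaves $K^M_n/\ell$ with $n\ge1$.
By the Hurewicz theorem, $\upi_2\tM(G)$ is the free homotopy invariant $\F_\ell$-sheaf with transfers on $\upi_2G$.
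This free functor is right exact. It takes $\KMW_n$ to $K^M_n/\ell$, and therefore also takes $K_n^M/\ell$ to itself. Thus $\upi_2\tM(G)\cong\upi_3Q_r$.
By \eqref{eq:bar}, $\tM(U_r/U_{r+1})$ is then $3$-connective with $\upi_3$ equal to $\upi_3Q_r$.
Since $\upi_3\tM(U_r/X)\to\upi_3Q_r$ is onto, the fiber $\tM(U_{r+1}/X)$ of $\tM(U_r/X)\to\tM(U_r/U_{r+1})$ is $3$-connective.

By construction $\tM(U_{r+1}/X)\to f^r\tM(U_r/X)$ is null, which gives (2).

The construction is functorial in endomorphisms of $X$, and it commutes with restriction to fields by Lemma \ref{lem:postnikov}(1). Let $\psi_q$ be induced by $\mathrm{id}\wedge[q]^{\wedge b}$.
Over $\F_q$, Frobenius is an endomorphism of the identity functor of smooth schemes and of finite correspondences. It induces endomorphisms of the identity functors of motivic spaces and of effective motives, compatibly with the adjunction $\tM\dashv\Omega^\infty$.
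So it acts on all the data in the construction. Each step is given by a universal property, so an endomorphism of these data is determined by its effect on $X$. There Frobenius is $\mathrm{id}\wedge[q]^{\wedge b}$, which proves (3).
\end{proof}

\subsection{Acyclic towers}\label{subsec:acyclic}
\begin{lem}\label{lem:divisible}
Let $\{G_r\}$ be a tower of connected infinite loop sheaves such that $\ell$ is invertible on each pro-sheaf $\{\upi_iG_r\}$. Then $\{G_r\}$ is acyclic.
\end{lem}
\begin{proof}
Multiplication by $\ell^v$ on a connected Eilenberg--Mac Lane space is zero on reduced mod $\ell$ homology in degrees $<\ell^v$.
By the Serre spectral sequence, the reduced mod $\ell$ homology sheaves of $\{G_r\}$ are therefore pro-zero. Passing to motives and applying $f^w$ are exact functors which preserve connectivity.
\end{proof}

For a small field $k$ write $\Pi_{i,j}(F)=\bigoplus_{k'}\pi_i(F)_{-j}(k')$, the sum being over the finite extensions of $k$ in a separable closure. We use the same notation for spectra.
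Call a tower $\{F_r\}$ \emph{negligible} if $\ell$ is invertible on the pro-groups $\{\Pi_{i,j}(F_r)\}$, for all $i$, all $j\ge0$ and all small $k$.

\begin{prop}\label{prop:negligible}
An acyclic tower $\{F_r\}$ of simply connected, $2$-effective spaces is negligible.
\end{prop}
\begin{proof}
We may localize at $\ell$ throughout. Put $E_r=\Sigma^\infty F_r$.
We have $f^w(E_r/\ell)\simeq f^w(E_r\otimes f^w(\one/\ell))$. The spectrum $f^w(\one/\ell)$ is a finite extension of its slices, which are effective connective $H\F_\ell$-modules since $s_0\one=H\Z$ \cite{Lev}.
So $f^w(E_r/\ell)$ is naturally a finite extension of objects $f^w(f^w\tM(F_r)\otimes N)$, with $N$ an effective connective motive.
Hence $\{\upi_if^w(E_r/\ell)\}$ is pro-zero. Applying Lemma \ref{lem:vanishing} to $f_{w+1}E_r$ for large $w$, we see that $\{E_r\}$ is negligible.

Next put $G_r=\Omega^{\infty+1}E_r$. The map $G_r\to\Omega^{\infty+1}f^wE_r$ has $(w+1)$-effective fiber, so it is an equivalence on $f^w\tM$. By Lemma \ref{lem:divisible}, $\{G_r\}$ is acyclic.

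Suppose that all $F_r$ are $(c-1)$-connected, and let $F_r'$ be the fiber of $F_r\to\Omega^\infty E_r$.
By Theorem \ref{thm:ABH} it is $c$-connected and $2$-effective. Since $F_r=F'_r\hq G_r$, the filtration \eqref{eq:bar} shows that $\{F'_r\}$ is acyclic.
In any fixed range $i\le I$, the five lemma reduces the claim for $\{F_r\}$ to the claim for $\{F_r'\}$. After finitely many such steps $c>I$, and there is nothing to prove.
\end{proof}

\subsection{Convergence}\label{subsec:convergence}
\begin{thm}\label{thm:convergence}
Let $k$ be small and $j\ge0$.
\begin{enumerate}
\item For $i\ge4$, the map $\bigoplus_{k'}\pi_i(X;\Z/\ell^v)_{-j}(k')\to\{\bigoplus_{k'}\pi_i(Y_t;\Z/\ell^v)_{-j}(k')\}_t$ is a pro-isomorphism.
\item The map $X_{-j}(k)\to\{(Y_t)_{-j}(k)\}_t$ is a pro-isomorphism on mod $\ell$ homology, and $X_{-j}(k)^\wedge_\ell\simeq\lim_t(Y_t)_{-j}(k)$.
\end{enumerate}
\end{thm}
\begin{proof}
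Work over the prime field. Call a tower $\{Y'_r\}$ of Postnikov systems under $X$ a \emph{resolution} if $\colim H^{**}(Y'_r)\cong H^{**}(X)$.
A resolution pro-represents $\Map_*(X,-)$ on Postnikov systems, so any two are pro-isomorphic.
It therefore suffices to find one resolution for which the fibers of $X\to Y_r'$ are simply connected and form a negligible tower.
Indeed, (1) then follows from the long exact sequence, and (2) from the Serre spectral sequence and the tower lemma \cite[III.6.4]{BK}.

Run the construction \eqref{eq:step}, starting from $U_0=*$ if $b\ge2$ and from $U_0=B^{a-1}\Gm=K_\Z(1,a)$ if $b=1$. Let $F_r$ be the fiber of $X\to U_r$.
We claim that $F_r$ is simply connected and $2$-effective, that $U_r$ is tame, and that $\Omega U_r$ is connected and $1$-effective. For $r=0$ use Lemma \ref{lem:weight-one}.

Assume the claim for $r$. By \eqref{eq:cofiber}, $Q_r$ is $2$-effective and $3$-connective, and $\upi_2\tM(F_r)\to\upi_3Q_r$ is onto. This gives the assertions about $U_{r+1}$.
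By Theorem \ref{thm:ABH}(3), $\upi_2F_r\to\upi_2\tM(F_r)$ is onto. Hence $F_{r+1}=\fib(F_r\to\Omega^{\infty+1}Q_r)$ is simply connected. It is $2$-effective as an extension of $F_r$ by $\Omega^{\infty+2}Q_r$.

The tower $\{U_r/X\}$ is acyclic by construction. By \eqref{eq:cofiber} and induction on $w$, so is $\{F_r\}$. It is negligible by Proposition \ref{prop:negligible}. This finishes the proof if $b\ge2$.

If $b=1$, the $U_r$ are not yet Postnikov systems. Let $U_{0,s}=K(\Z/\ell^s(1),a)$.
The fibers $G_s$ of $U_0\to U_{0,s}$ are copies of $U_0$, with transition maps given by multiplication by $\ell$. This tower is negligible, and it is acyclic by Lemma \ref{lem:divisible}.
Suppose that $U_r$ is pulled back from a Postnikov system over some $U_{0,s(r)}$, and let $U_{r,s}$ be the pullback of the latter to $U_{0,s}$.
The fiber of $U_r\to U_{r,s}$ is $G_s$, so $\colim_sH^{**}(U_{r,s})\cong H^{**}(U_r)$ by \eqref{eq:cofiber}.
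Thus $U_r\to\Omega^\infty Q_r$ factors through $U_{r,s(r+1)}$ for some $s(r+1)>s(r)$, and we may continue with $U_{r+1}$.
The spaces $Y'_r=U_{r,s(r)}$ form a resolution. The fiber of $X\to Y'_r$ is an extension of $G_{s(r)}$ by $F_r$, so these fibers are simply connected and form a negligible tower.
\end{proof}

\section{Cyclotomic descent}\label{sec:descent}

In this section we lift the homotopy groups of the spaces $Y_t$ from $\CC$ to the smallest Tate-orientable fields.
The lift must respect both the tower and the action of $\eta$. Since $\eta$ comes from the multiplication of $\Gm$, we achieve this by working with all split tori at once.

\subsubsection*{Organization}
We split off weight zero in \S\ref{subsec:zero}, study the Galois action relative to it in \S\ref{subsec:central}, and construct the lift in \S\ref{subsec:lift}.

\subsubsection*{Standing notation}
Let $\bZ$ be the diagram of pointed motivic spaces $(t,T)\mapsto\underline\Map(T,Y_t)$ over $S$, where $T$ runs through the tori $\Gm^j$ and the homomorphisms between them.
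The indexing category is countable, and the values are simply connected Postnikov systems. Put $G=\Gal(\bar\Q/\Q)$.

\subsection{The weight zero quotient}\label{subsec:zero}
A \emph{finite $\ell$-space} is a space with finitely many components and finitely many nonzero homotopy groups, all of which are finite $\ell$-groups. We view it as a constant sheaf.

\begin{lem}\label{lem:zero}
Let $Z$ be a simply connected Postnikov system over $S$. There is a map $p:Z\to\bar Z$ to a connected finite $\ell$-space whose fiber $Z^+$ is a positive Postnikov system.
It is initial among maps to finite $\ell$-spaces, over $S$ and over every field.
\end{lem}
\begin{proof}
For any such $p$ we have $\widetilde H^{*,0}(Z^+)=0$, by Theorem \ref{thm:tame} and Lemma \ref{lem:generic}(1). So $H^*(\bar Z;\F_\ell)\cong H^{*,0}(Z)$, which implies the last assertion.
We construct $p$ by induction. Let $Z'=\fib(Z\to K(n,m+1))$. If $n\ge1$, take $\bar Z'=\bar Z$. If $n=0$, the map factors through $\bar Z$, and we take $\bar Z'=\fib(\bar Z\to K(0,m+1))$.
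\end{proof}

We obtain a map of diagrams $p:\bZ\to\bar\bZ$. The group $G$ acts on $P=\bZ(\bar\Q)$ over $\bar\bZ$, giving a homomorphism
\[ \varrho:G\to\pi_0\mathrm{Aut}_{/\bar\bZ}(P). \]

\subsection{Frobenius is central}\label{subsec:central}
\begin{prop}\label{prop:central}
Let $V$ be a place. Then $\varrho$ is trivial on its inertia group, and takes its Frobenius elements into the center of $\varrho(G)$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:postnikov}(2) we have $P\simeq\bZ(V)\simeq\bZ(\bar\F_q)$ over $\bar\bZ$, equivariantly for the decomposition group. This proves the first claim.

Using Lemma \ref{lem:postnikov}(3), define an endomorphism of $\bZ$ over $S$ by
\begin{equation}\label{eq:Psi}
\Psi_q=([q]^*)^{-1}\circ(\psi_q)_*.
\end{equation}
Write $\mathrm{Fr}$ for Frobenius over $\F_q$. For a map $f:U\times T\to Y_t$, naturality gives $f\circ(\mathrm{Fr}_U\times[q])\simeq\mathrm{Fr}_{Y_t}\circ f$.
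Since $\psi_q$ restricts to $\mathrm{Fr}_{Y_\bullet}$, this says that $\Psi_q$ restricts to $\mathrm{Fr}_{\bZ}$.

Frobenius is canonically the identity on constant sheaves, so we get a homotopy $p\circ\Psi_q\simeq p$ over $\F_q$.
By Lemma \ref{lem:zero}, the space of maps $\bZ\to\bar\bZ$ is the same over $S$ and over $\F_q$. Hence this homotopy lifts to $S$.
We have now made $\Psi_q$ into an endomorphism of $\bZ$ over $\bar\bZ$ which is defined over $S$ and which restricts to Frobenius as a map over $\bar\bZ$.
On $\bar\F_q$-points, Frobenius is the action of the automorphism $x\mapsto x^q$. So $\Psi_q$ induces $\varrho(\sigma)$ on $P$, for any Frobenius element $\sigma$ at $V$. Being defined over $S$, it commutes with $G$.
\end{proof}

\subsection{The lift}\label{subsec:lift}
\begin{thm}\label{thm:lift}
Let $k_0$ be $\Q(\mu_{\ell^\infty})$ or $\F_q(\mu_{\ell^\infty})$. There is a map of diagrams $s:\bZ(\CC)\to\bZ(k_0)$ whose composite with $\bZ(k_0)\to\bZ(\bar k_0)\simeq\bZ(\CC)$ is the identity on homotopy groups, with or without coefficients.
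\end{thm}
\begin{proof}
In characteristic $q$ we have $\bZ(k_0)\simeq\bZ(\bar k_0)$ by Lemma \ref{lem:postnikov}(2). So let $k_0=\Q(\mu_{\ell^\infty})$. The group $N=\Gal(\bar\Q/k_0)$ has $\mathrm{cd}_\ell(N)\le1$.

Write $P\simeq\bZ(\CC)$ as the colimit of a sequence of finite cell complexes $A_u$ in the category of diagrams of pointed spaces. For $L\subset\bar\Q$ put
\[ M_u(L)=\Map_{/\bar\bZ}(A_u,\bZ(L)). \]
This is a finite limit of functors of the form $Z^+(L)$. So it preserves filtered unions, $M_u(\bar\Q)$ is a finite $\ell$-space with continuous $G$-action, and $M_u(k_0)\simeq M_u(\bar\Q)^{hN}$ by Lemma \ref{lem:postnikov}(4).

Let $M_u^\circ\subset M_u(\bar\Q)$ be the component of the given map $A_u\to P$. Its stabilizer is an open subgroup of $G$ containing $\ker\varrho$.
By Proposition \ref{prop:central}, it contains the inertia groups of all places and all commutators with Frobenius elements.
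By Chebotarev's theorem it contains all commutators, and by the Kronecker--Weber theorem it then contains $N$.

Thus $N$ acts on the tower $\{M_u^\circ\}$. The fundamental groups of the Borel constructions form a tower of extensions of $N$ by finite $\ell$-groups.
Their limit is an extension of $N$ by a pro-$\ell$ group, and it splits because $\mathrm{cd}_\ell(N)\le1$ \cite[I.3.4]{Ser}.
A splitting gives compatible elements of the sets $\pi_0((\tau_{\le1}M^\circ_u)^{hN})$.
Again because $\mathrm{cd}_\ell(N)\le1$, these sets coincide with $\pi_0((M_u^\circ)^{hN})$.
Hence $\lim_u(M^\circ_u)^{hN}$ is nonempty. A point of it is a map $s:P\to\bZ(k_0)$ whose composite to $P$ restricts to the given map on each $A_u$, up to homotopy.
\end{proof}

\section{Unstable motivic stems}\label{sec:stems}

We now prove the tensor product formulas. In each case we first treat the spaces $Y_t$, by induction over the layers. We then pass to $X$ for small fields, and finally take a colimit over subfields.

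\subsubsection*{Organization}
Tate-orientable fields are treated in \S\ref{subsec:A}, and the other fields with $\Gamma$ torsion-free in \S\ref{subsec:B}. In \S\ref{subsec:torsion} we discuss torsion in $\Gamma$.

\subsection{Tate-orientable case}\label{subsec:A}
For a strictly $\A^1$-invariant sheaf $\mathcal F$ and $n\ge1$ we have $\mathcal F_{-n}=\underline{\mathrm{Hom}}(\KMW_n,\mathcal F)$ \cite[Theorem 3.37]{Mor}. This gives pairings $\KMW_n\otimes\mathcal F_{-j-n}\to\mathcal F_{-j}$ and the operators $\eta$.
The group $\mathcal F_{-j}(k)$ is the summand of $\mathcal F(\Gm^j)$ cut out by coordinate projections, and $\eta$ is a component of pullback along multiplication.
So the lift $s$ of Theorem \ref{thm:lift} commutes with $\eta$. For $k\supset k_0$ we obtain maps
\begin{equation}\label{eq:comparison}
\KMW_*(k)\otimes\pi_i(Y_t)_{-*}(\CC)\to\pi_i(Y_t)_{-*}(k),\qquad\alpha\otimes x\mapsto\alpha\cdot s(x),
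\end{equation}
and similarly with coefficients.

\begin{thm}\label{thm:A}
For all extensions $k$ of $k_0$ there are isomorphisms, natural in $k$,
\begin{align*}
\big(\KMW_*(k)\otimes\hat\pi_i(X)_{-*}(\CC)\big)^\wedge_\ell&\cong\hat\pi_i(X)_{-*}(k) &&(i\ge2),\\
\KMW_*(k)\otimes\pi_i(X;\Z/\ell^v)_{-*}(\CC)&\cong\pi_i(X;\Z/\ell^v)_{-*}(k) &&(i\ge4).
\end{align*}
Each group $\hat\pi_i(X)_{-j}(\CC)$ is a finitely generated $\Z_\ell$-module.
\end{thm}
\begin{proof}
Choose symbols $\beta$ which form a basis of $K_*^M(k)/\ell$.

\emph{Step 1.} We claim that for $i\ge2$ the map
\begin{equation}\label{eq:basis}
\bigoplus_\beta\pi_i(Y_t)_{-j-|\beta|}(\CC)\to\pi_i(Y_t)_{-j}(k),\qquad(x_\beta)\mapsto\sum\beta\cdot s(x_\beta),
\end{equation}
is bijective. As $s$ is a map of towers, these maps are also defined for the layers and commute with the long exact sequences.
The group $\pi_i(K(n,m))_{-j}(k)$ is $K^M_{m-i-j}(k)/\ell$ if $i\ge m-n$, and zero otherwise.
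Over $\CC$ only $j=m-i$ contributes, and there $s$ is the identity of $\F_\ell$. So the claim holds for the layers, and follows for $Y_t$ by the five lemma.
By the universal coefficient sequence it also holds with coefficients.

\emph{Step 2.} Let $k$ be small. Then $\KMW_n(k)/\ell=0$ for large $n$, and the lengths $|\beta|$ are bounded.
By Theorem \ref{thm:convergence}(1), we may replace $Y_t$ by $X$ in the versions of \eqref{eq:comparison} and \eqref{eq:basis} with coefficients.

Now put $\Pi_j=\hat\pi_i(X)_{-j}(\CC)$. The spaces $(Y_t)_{-j}(\CC)$ are finite $\ell$-spaces. By Theorem \ref{thm:convergence}(2), $X_{-j}(\CC)$ has finite mod $\ell$ homology in each degree.
So $\Pi_j$ is finitely generated over $\Z_\ell$, and the tower $\{\pi_i(Y_t)_{-j}(\CC)\}_t$ is pro-isomorphic to $\{\Pi_j/\ell^v\}_v$.
Thus the towers in \eqref{eq:basis} are Mittag-Leffler, and their limit is
\begin{equation}\label{eq:complete-basis}
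\Big(\bigoplus_\beta\Pi_{j+|\beta|}\Big)^\wedge_\ell\cong\hat\pi_i(X)_{-j}(k).
\end{equation}

In both cases the isomorphism factors through the tensor product, by \eqref{eq:comparison}. It remains to see that the direct sum maps onto the tensor product, and this can be checked modulo $\ell$.
It follows by descending induction on $n$, because $\KMW_n(k)/\ell$ is generated by the $\beta$ of length $n$ together with $\KMW_{n+1}(k)\eta$.

\emph{Step 3.} In general, $k$ is the filtered union of its subfields $k_\lambda$ finitely generated over $k_0$, and these are small. The formula with coefficients passes to the colimit.
For the other formula put $P_i=\colim_\lambda\hat\pi_i(X)_{-j}(k_\lambda)$. The space $X_{-j}(k)^\wedge_\ell$ is the completion of $\colim_\lambda X_{-j}(k_\lambda)^\wedge_\ell$, so there is an exact sequence
\[ 0\to(P_i)^\wedge_\ell\to\hat\pi_i(X)_{-j}(k)\to\mathrm{Hom}(\Z/\ell^\infty,P_{i-1})\to0. \]
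By Step 2 the first term is the completed tensor product. We show that $\mathrm{Hom}(\Z/\ell^\infty,P_i)=0$ for all $i$.

The element $\ell\eta$ acts as zero on our groups: for $\ell=2$ because $-1$ is a square, and for odd $\ell$ because $\eta$ is $2$-power torsion.
Decompose \eqref{eq:complete-basis} according to the length $n$ of $\beta$ and multiply by $\ell$. The $n$-th summand becomes the closure of the span of all $\ell\alpha\cdot s(x)$ with $\alpha$ a symbol of length $n$.
So this decomposition of $\ell\cdot\hat\pi_i(X)_{-j}(k_\lambda)$ is natural in $\lambda$. The torsion in its $n$-th summand has exponent at most that of the torsion in $\Pi_{j+n}$.
Hence $\ell P_i$ is a direct sum of groups with bounded torsion. It contains no copy of $\Z/\ell^\infty$, and so neither does $P_i$.
\end{proof}

\begin{cor}\label{cor:SL2}
For $i\ge4$, both formulas also hold for $\A^2\setminus0$ and for $\PP^1$. (Here $\hat\pi_i$ refers to the completion of the universal cover.)
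\end{cor}
\begin{proof}
The two spaces have the same higher homotopy, and the group $\mathrm{SL}_2\simeq\A^2\setminus0$ is a retract of $\Omega S^{4,2}$.
So the groups in question are cut out of those of $S^{4,2}$ by a natural idempotent $e$.
Replace $s$ by $s'=ese+(1-e)s(1-e)$, which commutes with $e$ and $\eta$.
The difference $s'-s$ vanishes over $\bar k_0$, so it takes values in the closure of the multiples of $\KMW_1(k_0)$.
As $\KMW_2(k_0)/\ell=0$, the comparison maps defined by $s$ and $s'$ differ by an endomorphism $1+\nu$ with $\nu^2=0$. Hence $s'$ also defines an isomorphism, which we restrict to the image of $e$.
\end{proof}

\subsection{Non-orientable case}\label{subsec:B}
Fix a nontrivial torsion-free closed subgroup $\Gamma\subset\Z_\ell^\times$, so that $\Gamma\cong\Z_\ell$.
For $r\ge0$ let $R_r\subset\Z[1/\ell,\mu_{\ell^\infty}]$ be the subring fixed by $\Gamma^{\ell^r}$, and let $\zeta_r$ generate $\mu_{\ell^\infty}(R_r)$. Put $R=R_0$.
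For an $R$-algebra $A$ put $A_r=A\otimes_RR_r$. Every field $k$ with $\Gal(k(\mu_{\ell^\infty})/k)=\Gamma$ can be made an $R$-algebra, and then $k_\bullet$ is its cyclotomic tower.

Choose a prime $q$ which topologically generates $\Z_\ell^\times$ if $\ell$ is odd, and $\Gamma$ if $\ell=2$. Let $\kappa$ be a residue field of $R$ above $q$. Its cyclotomic Galois group is $\Gamma$.

\begin{dfn}
A \emph{cyclotomic module} is a family of abelian groups $M_{r,j}$, for $r\ge0$ and $j\ge2$, with actions of $\Gamma$ and homomorphisms
\[ \res:M_{r,j}\rightleftarrows M_{r+1,j}:\tr,\qquad[\zeta_r]:M_{r,j+1}\rightleftarrows M_{r,j}:\eta. \]
We define $(\KMW_*(k_\bullet)\otimes M)_j$ as the quotient of $\bigoplus_{r,n\ge0}\KMW_n(k_r)\otimes M_{r,j+n}$ by the relations
\begin{gather*}
\res\alpha\otimes x=\alpha\otimes\tr x,\qquad\tr\alpha\otimes x=\alpha\otimes\res x,\qquad\gamma\alpha\otimes\gamma x=\alpha\otimes x\quad(\gamma\in\Gamma),\\
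\alpha[\zeta_r]\otimes x=\alpha\otimes[\zeta_r]x,\qquad\alpha\eta\otimes x=\alpha\otimes\eta x\quad(\deg\alpha\ge1).
\end{gather*}
\end{dfn}

For a pointed motivic space $Y$ and $i\ge4$, the groups $\pi_i(Y;\Z/\ell^v)_{-j}(A_r)$ form a cyclotomic module $M^i(Y,A)$.
The transfer is induced by the collapse map $\PP^1\to\PP^1\wedge\Spec(A_{r+1})_+$ of the embedding into $\A^1_{A_r}$ given by $\zeta_{r+1}$, with normal bundle trivialized by the coordinate vector field.
As $i\ge4$ and $j\ge2$, a second factor $\PP^1$ is available, and this has two consequences.
\begin{itemize}
\item The transfer is independent of the embedding. Indeed, two embeddings $e,e'$ are joined in $\A^2$ by linear homotopies through $(e,0)$, $(e,e')$, $(0,e')$, $(e',e')$ and $(e',0)$.
\item The transfer commutes with self-maps $f$ of the factors $\PP^1$. Indeed, the switch map of $\PP^1\wedge\PP^1$ is homotopic to $\mathrm{id}\wedge\langle-1\rangle$, so that $f\wedge\mathrm{id}\simeq\mathrm{id}\wedge f$.
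\end{itemize}
Over fields these are Morel's transfers \cite[Chapters 4--5]{Mor}. They are natural in the sheaf, and so satisfy both projection formulas for the action of $\KMW_*$.

\begin{lem}\label{lem:split}
Let $Y$ be one of the $Y_t$ or the classifying space of a layer. The maps $M^i(Y,R)\to M^i(Y,\kappa)$ have sections $s$ as cyclotomic modules, compatible with the long exact sequences of the tower.
\end{lem}
\begin{proof}
We use that $H^{e,w}(R_r)\to H^e_{\mathrm{\acute et}}(R_r,\mu_\ell^{\otimes w})$ is injective, and bijective for $e\le w$. In particular all groups below are finite $\ell$-groups.

Let $\ell$ be odd. Let $\sigma$ be the automorphism $\zeta\mapsto\zeta^q$ of $R_r$, and put $\theta=\sigma\circ\Psi_q^{-1}$ with $\Psi_q$ as in \eqref{eq:Psi}.
This makes sense because $\Psi_q$ acts on the $j$-th contraction of a layer of weight $n$ by $q^{n-j}$.
The operator $\theta$ commutes with the long exact sequences and with $\res$, $\tr$, $\Gamma$ and $\eta$. It commutes with $[\zeta_r]$ because $\sigma(\zeta_r)=[q](\zeta_r)$. On $M^i(Y,\kappa)$ it is the identity.

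It suffices to show that the summand of $M^i(Y,R)$ on which $\theta$ is unipotent maps isomorphically to $M^i(Y,\kappa)$.
Taking this summand is exact, so we need only treat the layers. There $\theta$ is the action of $\sigma$ on $H^*_{\mathrm{\acute et}}(R_r,\F_\ell)$, and its unipotent part consists of the $\mu_{\ell-1}$-invariants.
These form the cohomology of $S$ with coefficients in the regular representation of an $\ell$-group, which is an iterated extension of copies of $\F_\ell$.
So it is enough to know that $H^*_{\mathrm{\acute et}}(S,\F_\ell)\cong H^*_{\mathrm{\acute et}}(\F_q,\F_\ell)$.
In degree $1$ this follows from the Kronecker--Weber theorem and the choice of $q$. The group $H^2_{\mathrm{\acute et}}(S,\F_\ell)$ vanishes by Tate's Euler characteristic formula, and the higher groups vanish as well.

Let $\ell=2$. We use a cartesian square of the kind that appears in \cite{BO}.
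The ring $R$ is totally imaginary, its fraction field has one prime above $2$, and its class number is odd. So $H^e_{\mathrm{\acute et}}(R,\F_2)=0$ for $e\ge2$.
We have $H^1_{\mathrm{\acute et}}(R,\F_2)=H^1(\Gamma,\F_2)\oplus H'$, where $H'$ is the kernel of restriction to $\kappa$.
Let $L\subset\bar\Q$ be maximal among the extensions of $\Q(\mu_{2^\infty})$ over which $H'$ restricts injectively. Then $H^1(L,\F_2)=H'$ and $\mathrm{cd}_2(L)\le1$.
Let $O\subset\bar\Q$ be the henselization of $R$ with residue field $\kappa$. We claim that $\Lambda(w)$ takes the square
\[ \begin{array}{ccc}R_r&\to&L_r\\ \downarrow&&\downarrow\\ O_r&\to&\bar\Q_r\end{array} \]
to a cartesian square. For $w\ge1$ this is a statement about \'etale cohomology. It holds for $r=0$ by the choice of $L$, and then for all $r$ since $\F_2[\Gamma/\Gamma^{2^r}]$ is an iterated extension of copies of $\F_2$.
For $w=0$ it holds because both vertical maps are bijective on connected components.

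Hence each $Y_{-j}$ also takes the square to a cartesian square. Theorem \ref{thm:lift}, applied to each factor of the split algebra $L_r$, gives a section $s_L$ of $M^i(Y,L)\to M^i(Y,\bar\Q)$. Therefore
\[ M^i(Y,R)\cong M^i(Y,O)\times_{M^i(Y,\bar\Q)}M^i(Y,L),\qquad M^i(Y,O)\cong M^i(Y,\kappa). \]
The map $s_L$ commutes with the long exact sequences and with $\res$, $\Gamma$ and $\eta$. It commutes with $\tr$, which is a sum over factors.
Finally $[\zeta_r]$ acts as zero over $L$ and over $\bar\Q$, since it is infinitely $2$-divisible in $\KMW_1$ there. So $x\mapsto(x,s_L(x_{\bar\Q}))$ is the required section.
\end{proof}

We also need the flatness theorem of \cite[Lemma 8.8 and Theorem 8.11]{BBX}: \emph{the graded Mackey functor $K^M_*(k_\bullet)/\ell$ is flat over $K_*^M(\kappa_\bullet)/\ell$.}
Its proof in \cite[\S\S8.3--8.4]{BBX} is Galois cohomological. It uses only that $\mathrm{char}(k)\ne\ell$, that $\mu_\ell\subset k$ and that $k_\bullet$ is a $\Z_\ell$-tower, so it applies to all our fields.

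\begin{thm}\label{thm:B}
Let $k$ be a field over $R$ with $\Gal(k(\mu_{\ell^\infty})/k)=\Gamma$. For $i\ge4$ and $j\ge2$ there are isomorphisms, natural in $k$,
\[ \big(\KMW_*(k_\bullet)\otimes M^i(X,\kappa)\big)_j\cong\pi_i(X;\Z/\ell^v)_{-j}(k). \]
\end{thm}
\begin{proof}
Write $T(M)=(\KMW_*(k_\bullet)\otimes M)_j$. This functor is right exact, so the triples $(M,N,\phi:T(M)\to N)$ form an abelian category.
For $Y$ as in Lemma \ref{lem:split} we obtain such a triple from the map
\[ \phi:T(M^i(Y,\kappa))\to\pi_i(Y;\Z/\ell^v)_{-j}(k),\qquad\alpha\otimes x\mapsto\tr_{k_r/k}(\alpha\cdot s(x)). \]

Call a triple \emph{basic} if $\phi$ is bijective, $\eta$ acts as zero on $M$, and the other operators make $M$ a graded Mackey module over $K^M_*(\kappa_\bullet)/\ell$.
On such modules $T$ is the tensor product with $K^M_*(k_\bullet)/\ell$, so it is exact by flatness. Hence kernels and cokernels of maps of basic triples are basic.
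Call a triple \emph{good} if it has a finite filtration with basic quotients. By the snake lemma and induction on the length, good triples are closed under kernels, cokernels and extensions.
Since $T$ is right exact, $\phi$ is bijective for every good triple.

The triples attached to layers are basic. To see this, note first that for $M=K^M_{d-*}(\kappa_\bullet)/\ell$ the group $T(M)$ is generated by the elements $\alpha\otimes1$ with $\alpha\in K^M_{d-j}(k)/\ell$. Thus $T(M)=K^M_{d-j}(k)/\ell$.
The module attached to a layer is a finite sum of such modules, for at most two consecutive values of $d$.
The section $s$ takes each generator to the corresponding generator over $R$, plus multiples of generators with larger $d$. So $\phi$ is triangular with identities on the diagonal.

By induction on $t$ and the long exact sequences, the triples attached to $Y_t$ are good. This proves the formula for $Y_t$.
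If $k$ is small, then $\KMW_n(k_r)/\ell=0$ for all $r$ once $n$ is large, so only finitely many weights contribute to $T$.
Applying Theorem \ref{thm:convergence}(1) to $\kappa$ and to $k$, we obtain the formula for $X$.
A general $k$ is the filtered union of its finitely generated subfields over $R$. These are small and have the same $\Gamma$, and both sides of the formula commute with this union.
\end{proof}

\subsection{Torsion in the cyclotomic character}\label{subsec:torsion}
\begin{rmk}\label{rmk:odd}
Let $\ell$ be odd and $k$ arbitrary. For $i\ge4$ and $j\ge2$, the action of $\langle-1\rangle$ splits $\pi_i(X;\Z/\ell^v)_{-j}(k)$ into two summands.
The first is a module over the Witt ring, so it vanishes unless $k$ is formally real.
On the second, $GW(k)$ acts through the rank. A transfer argument identifies it with the Galois invariants of the group over $k(\mu_\ell)$, to which Theorem \ref{thm:A} or \ref{thm:B} applies.
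Stably, the second summand is the one which survives $\eta$-completion.
\end{rmk}

Theorems \ref{thm:A} and \ref{thm:B} show that for an extension $k'/k$ with the same torsion-free $\Gamma$, the groups over $k'$ are generated from those of the cyclotomic tower of $k$ by Milnor--Witt $K$-theory and transfers.
Now let $\ell=2$ and $-1\in\Gamma$. The field $k=\Q(\mu_{2^\infty})^\Gamma$ is formally real. The function field $k'$ of the conic $x^2+y^2=-1$ over $k$ is not, and it has the same $\Gamma$.
The following shows that generation fails for $k'/k$, even in the stable range.

\begin{prop}\label{prop:sharp}
Let $k$ be formally real and let $k'/k$ be an extension which is not. For some $w>0$, the group $\pi_{0,-w}(\one/2)(k')$ is not generated by classes defined over $k$, multiples of symbols of positive length, and transfers along extensions of even degree.
\end{prop}
\begin{proof}
Let $h:\pi_{0,-w}(\one/2)\to H^{0,w}=\F_2\tau^w$ be induced by $\iota:\one/2\to H\F_2$.
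Since $\rho$ is nilpotent over $k'$, the $\tau$-self maps of \cite[\S4]{BEO} and their powers show that $h$ is onto over $k'$ for some $w=2^Nu$ with $N\ge2$ and $u$ odd.
The map $h$ kills multiples of symbols for degree reasons, and it kills transfers of even degree.
It is also zero over $k$. Indeed, $Sq^{2^N}\iota$ lies in $H^{2^N,2^{N-1}}(\one/2)=0$, whereas the Cartan formula gives $Sq^{2^N}\tau^w=\rho^{2^N}\tau^{w-2^{N-1}}$, which is nonzero over a formally real field.
\end{proof}

\begin{thebibliography}{EHKSY}
\bibitem[ABH]{ABH} A. Asok, T. Bachmann, M. J. Hopkins, \emph{On $\PP^1$-stabilization in unstable motivic homotopy theory}, arXiv:2306.04631.
\bibitem[Bac]{Bac} T. Bachmann, \emph{The generalized slices of Hermitian $K$-theory}, J. Topol. 10 (2017).
\bibitem[BBX]{BBX} T. Bachmann, R. Burklund, Z. Xu, \emph{Motivic stable stems and Galois approximations of cellular motivic categories}, arXiv:2503.12060.
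\bibitem[BE{\O}]{BEO} T. Bachmann, E. Elmanto, P. A. {\O}stv{\ae}r, \emph{On \'etale motivic spectra and Voevodsky's convergence conjecture}, arXiv:2003.04006.
\bibitem[BEM]{BEM} T. Bachmann, A. Engelmann, K. Mattis, \emph{Monadic resolutions for generalized spaces}, arXiv:2511.07064.
\bibitem[BH]{BH} T. Bachmann, M. J. Hopkins, \emph{Motivic Eilenberg--Mac Lane spaces at the characteristic}, arXiv:2611.02320.
\bibitem[B{\O}]{BO} T. Bachmann, P. A. {\O}stv{\ae}r, \emph{Topological models for stable motivic invariants of regular number rings}, arXiv:2102.01618.
\bibitem[BK]{BK} A. K. Bousfield, D. M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.
\bibitem[CD]{CD} D.-C. Cisinski, F. D\'eglise, \emph{Integral mixed motives in equal characteristic}, Doc. Math., Extra Volume Merkurjev (2015).
\bibitem[EHKSY]{EHKSY} E. Elmanto, M. Hoyois, A. A. Khan, V. Sosnilo, M. Yakerson, \emph{Modules over algebraic cobordism}, Forum Math. Pi 8 (2020).
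\bibitem[Gab]{Gab} O. Gabber, \emph{Affine analog of the proper base change theorem}, Israel J. Math. 87 (1994).
\bibitem[Gei]{Gei} T. Geisser, \emph{Motivic cohomology over Dedekind rings}, Math. Z. 248 (2004).
\bibitem[HK{\O}]{HKO} M. Hoyois, S. Kelly, P. A. {\O}stv{\ae}r, \emph{The motivic Steenrod algebra in positive characteristic}, J. Eur. Math. Soc. 19 (2017).
\bibitem[Lev]{Lev} M. Levine, \emph{The homotopy coniveau tower}, J. Topol. 1 (2008).
\bibitem[Mor]{Mor} F. Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.
\bibitem[Qui]{Qui} D. Quillen, \emph{Some remarks on \'etale homotopy theory and a conjecture of Adams}, Topology 7 (1968).
\bibitem[Ser]{Ser} J.-P. Serre, \emph{Galois cohomology}, Springer, 1997.
\bibitem[Spi]{Spi} M. Spitzweck, \emph{A commutative $\PP^1$-spectrum representing motivic cohomology over Dedekind domains}, M\'em. Soc. Math. Fr. 157 (2018).
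\bibitem[Sul]{Sul} D. Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. 100 (1974).
\bibitem[Tot]{Tot} B. Totaro, \emph{The Chow ring of a classifying space}, Proc. Sympos. Pure Math. 67 (1999).
\bibitem[Voe]{Voe} V. Voevodsky, \emph{Motivic Eilenberg--MacLane spaces}, Publ. Math. IH\'ES 112 (2010).
\bibitem[W{\O}]{WO} G. M. Wilson, P. A. {\O}stv{\ae}r, \emph{Two-complete stable motivic stems over finite fields}, Algebr. Geom. Topol. 17 (2017).
\end{thebibliography}

\end{document}
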